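# Kibble–Zurek scaling for the quantum Ising chain in independent and correlated environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum Ising chain with random couplings whose transverse field is switched off at rate $1/\tau$. We prove that the mean density of kinks in the final state is of exact order $(\log\tau)^{-2}$, as predicted by Dziarmaga and by Caneva, Fazio and Santoro. When the logarithms of the couplings form a correlated Gaussian sequence with Hurst index $H$, the order is $(\log\tau)^{-1/H}$. The proofs use the potential of the associated random walk in random environment, and an adiabatic estimate that requires neither a spectral gap nor localization.

## 1. Introduction and main results

### 1.1. Slow quenches in random environment

A large quantum system driven through a continuous phase transition cannot follow its ground state, and defects are left behind. The *Kibble–Zurek mechanism* [15, 21] predicts how their density depends on the driving rate. The same density measures the error of quantum annealing. The standard test case is the Ising chain in a transverse field.

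Let $\omega=(J_n,h_n)_{n\in\mathbb Z}$ be a stationary sequence with values in $(0,\infty)\times(0,1]$, called the *environment*. We write $\mathbb P$ for its law and $\mathbb E$ for the expectation. For $N\ge2$ and $g\ge0$, consider on $(\mathbb C^2)^{\otimes N}$ the Hamiltonian
$$\mathcal H(g):=-\sum_{n=1}^{N-1}J_n\sigma^z_n\sigma^z_{n+1}-g\sum_{n=1}^Nh_n\sigma^x_n ,$$
where $\sigma^x_n,\sigma^z_n$ are Pauli matrices. The chain starts in the unique ground state of $\mathcal H(g_0)$, with $g_0>0$. It then evolves by the Schrödinger equation with Hamiltonian $\mathcal H(g_0-t/\tau)$ until the field vanishes. Let $k_n\in[0,1]$ be the expectation of $\frac12(1-\sigma^z_n\sigma^z_{n+1})$ in the final state. The *mean density of kinks* is
$$\rho_N(\tau):=\frac1N\sum_{n=1}^{N-1}\mathbb E[k_n].$$

For constant couplings the problem splits into independent Landau–Zener transitions, and the density is of order $\tau^{-1/2}$, see [10, 22]. For independent random couplings, Fisher [12] described the critical point
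$$g_c:=\exp\mathbb E\big[\log (J_0/h_0)\big]$$
by a renormalization argument. On this basis, and with numerical support, Dziarmaga [11] and Caneva, Fazio and Santoro [4] predicted that disorder replaces the power law by $(\log\tau)^{-2}$.

We know of no proof of the upper or of the lower bound in this prediction. The adiabatic theorems of Kato [14] and of Bachmann, De Roeck and Fraas [3] assume a gap. That of Avron and Elgart [2] gives no rate in general, and that of De Roeck, Elgart and Fraas [8] concerns the localized regime. None of them applies to the crossing of $g_c$ uniformly in $N$.

We work under one of two assumptions.

**(I)** The pairs $(J_n,h_n)$ are i.i.d., $\mathbb E[J_0^\theta+J_0^{-\theta}+h_0^{-\theta}]<\infty$ for some $\theta>0$, and $\nu^2:=\operatorname{Var}\log(J_0/h_0)>0$. In this case we set $H:=1/2$.

**(G)** $h_n=1$, the sequence $(\log J_n)$ is Gaussian, and $\operatorname{Var}\big(\sum_{i=1}^n\log J_i\big)\sim\nu^2n^{2H}$ for some $\nu>0$ and $H\in(0,1)$.

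Assumption (I) covers the uniform laws used in [4, 11]. Equilibrium properties of chains with long-range correlated disorder were studied non-rigorously by Rieger and Iglói [20].

Our first main result proves the prediction and extends it to the correlated case.

**Theorem 1 (Density of kinks).** *Assume (I) or (G). There exist $c,C,\tau_0>0$, depending only on $\mathbb P$, such that for all $\tau\ge\tau_0$, $g_0\ge2g_c$ and $N\ge(\log\tau)^{3/H}$,*
$$c\,(\log\tau)^{-1/H}\le\rho_N(\tau)\le C\,(\log\tau)^{-1/H}.$$

The bounds are uniform in $N$ and $g_0$. They therefore apply in the thermodynamic limit, and to ramps started at arbitrarily large fields. They also give information on the *residual energy* $e_N(\tau):=\frac2N\sum_{n<N}\mathbb E[J_nk_n]$.

**Corollary 1.1 (Residual energy).** *Assume (I), and let $\tau,g_0,N$ be as in Theorem 1. If $\log J_0$ is bounded, then $e_N(\tau)$ is of exact order $(\log\tau)^{-2}$. If $J_0$ is uniform on $(0,1)$, then $c(\log\tau)^{-4}\le e_N(\tau)\le C(\log\tau)^{-2}$.*

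*Proof.* Only the last lower bound is not immediate. Use $J_nk_n\ge\delta(k_n-\mathbf 1_{\{J_n<\delta\}})$ with $\delta=\rho_N(\tau)/2$. This gives $e_N(\tau)\ge\rho_N(\tau)^2/2$. ∎

**Remark.** We do not prove that $(\log\tau)^{1/H}\rho_N(\tau)$ has a limit. Nor do we determine the exponent of the residual energy for the uniform law, for which the simulations of [4] give about $3.4$.

### 1.2. Jacobi matrices in a random potential

We use the free-fermion representation of Lieb, Schultz and Mattis [18]. Put $a_{2n-1}:=gh_n$ and $a_{2n}:=J_n$. Let $M=M(g)$ be the symmetric matrix on the *vertices* $1,\dots,2N$ whose only nonzero entries are $M_{k,k+1}=M_{k+1,k}=a_k$. A prime on a matrix, vector or eigenvalue denotes a derivative in $g$. Thus $M'$ is constant and $\|M'\|\le1$.

The Jordan–Wigner transformation gives anticommuting self-adjoint involutions $\gamma_1,\dots,\gamma_{2N}$ with $\sigma^x_n=i\gamma_{2n-1}\gamma_{2n}$ and $\sigma_n^z\sigma_{n+1}^z=i\gamma_{2n}\gamma_{2n+1}$. The operators $\Psi_k:=(-i)^k\gamma_k$ satisfy the Heisenberg equation $i\partial_t\Psi=2M\Psi$. In the ground state of $\mathcal H(g)$, $g>0$, the matrix $A_{jk}:=\langle\Psi_j\Psi_k^*\rangle-\delta_{jk}$ equals
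$$\Sigma(g):=\operatorname{sgn}M(g).$$
Define the unitary propagator by
$$\partial_gU(g,\tilde g)=2i\tau M(g)U(g,\tilde g),\qquad U(\tilde g,\tilde g)=1 .$$
In the final state we then have $A=U(0,g_0)\Sigma(g_0)U(g_0,0)$.

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and set
$$\Delta(g,\tilde g):=\big\|U(g,\tilde g)\Sigma(\tilde g)-\Sigma(g)U(g,\tilde g)\big\|_2,\qquad d(g,\tilde g):=\big(N^{-1}\mathbb E[\Delta(g,\tilde g)^2]\big)^{1/2}.$$
By unitarity, $\Delta$ and $d$ are symmetric and satisfy the triangle inequality. With the convention $\operatorname{sgn}0=0$, the only nonzero entries of $\Sigma(0)$ are ones at $(2n,2n+1)$ and $(2n+1,2n)$. In the final state $A^2=1$ and $A_{2n,2n+1}=1-2k_n$. Expanding $\|A-\Sigma(0)\|_2^2$ therefore gives
$$d(0,g_0)^2=8\rho_N(\tau)+2/N.\tag{1}$$

Let $\mathcal N(g)$ be the number of eigenvalues of $M(g)$ of modulus less than $\tau^{-1/50}$. Our second main result is deterministic.

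**Theorem 2 (Adiabatic estimate without a gap).** *Let $G>0$. There exist $C$ and $\tau_0$, depending only on $G$, such that for every environment, every $N$, every $\tau\ge\tau_0$ and all $0\le g_1<g_2\le G$,*
$$\Delta(g_1,g_2)^2\le C\bigg[\mathcal N(g_1)+\mathcal N(g_2)+\Big(\frac N{\log\tau}\int_{[g_1,g_2]\cap[1/\tau,\infty)}\mathcal N(g)\,\frac{dg}g\Big)^{1/2}+N\tau^{-1/6}\bigg].$$

**Remark.** Our approach is adapted from the work of Aurzada, Devulder, Guillotin-Plantard and Pène [1] on the persistence of random walks in correlated Gaussian environment. Following Molchan [19], they identify an annealed quantity with the derivative of the logarithm of a partition function, so that its integral can be read off at the end points. We apply this idea to a second derivative, which controls the speed of the eigenvalues near zero (Lemma 7). From [1] we also take the reduction to the shape of the potential on the length scale $(\log\tau)^{1/H}$, and the use of good environments for the lower bound.

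The link between the Ising chain and random walks in random environment is due to Iglói and Rieger [13]. Sharp results on the spectrum of the time-independent matrix $M(g_c)$ and on related Lyapunov exponents can be found in [5, 7, 9, 16]. We do not need them.

We now collect the tools used below. The *potential* is defined by
$$V_g(1):=0,\qquad V_g(k+1)-V_g(k):=(-1)^k\log a_k .$$
With $V:=V_{g_c}$ and $u:=\log(g/g_c)$, we have $V_g(k)=V(k)-u\lfloor k/2\rfloor$.

Let $I=[p,q]$ be an interval with an even number of vertices, and let $M_I$ be the restriction of $M$ to $I$. Solving the two-term recursion shows that $M_I$ is invertible. For $j\le k$, the entry $M_I^{-1}(j,k)$ vanishes unless $j\equiv p$ and $k\equiv q\pmod 2$. In that case
$$|M_I^{-1}(j,k)|=\frac{a_{j+1}a_{j+3}\cdots a_{k-2}}{a_ja_{j+2}\cdots a_{k-1}}=\exp\big((-1)^{p+1}(V_g(k)-V_g(j))\big).\tag{2}$$
We also use Cauchy's interlacing theorem in the following form. If deleting $r$ vertices leaves a matrix with no eigenvalue in some interval, then the original matrix has at most $r$ eigenvalues there.

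Throughout the paper,
$$\Gamma:=\log\tau,\qquad b:=2\lceil\Gamma^{1/H}\rceil,\qquad \xi=\xi(g):=\frac{b\,u}{2\Gamma}.$$
Note that $\Gamma/b\to0$. We need two standard facts about $V$. First, for all $j$, all $m\ge1$ and all $y>0$,
$$\mathbb P\Big[\max_{j\le k,l\le j+m}|V(k)-V(l)|>y\Big]\le Ce^{-cy^2/m^{2H}}+Ce^{-cy}.\tag{3}$$
Under (G) this follows from Dudley's bound and the Borell–TIS inequality. Under (I) it follows from Bernstein's maximal inequality and a union bound for the terms $\log h_n$; one may assume $m\le y^2$.

Second, interpolate $V$ linearly and let $k_0$ be even. As $\tau\to\infty$,
$$\big(\Gamma^{-1}(V(k_0+bs)-V(k_0))\big)_{|s|\le2}\ \Longrightarrow\ \nu B_H\quad\text{in }C[-2,2],\tag{4}$$
where $B_H$ is a two-sided fractional Brownian motion. The law of the left-hand side does not depend on $k_0$. Under (I), (4) is Donsker's theorem. Under (G), it follows from the convergence of the covariances and Kolmogorov's criterion.

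Sections 2 and 3 establish the upper and the lower bound of Theorem 1, taking Theorem 2 for granted. Section 4, which is independent of them, contains the identity for the partition function and the proof of Theorem 2.

## 2. Proof of the upper bound in Theorem 1

### 2.1. Small eigenvalues and rises of the potential

**Lemma 3.** *For $\tau$ large, every $N$ and every $g\ge0$,*
$$\mathbb E[\mathcal N(g)]\le2\cdot\mathbf 1_{\{g<g_c\}}+CN\big(b^{-1}e^{-c|\xi(g)|^{2H}}+\tau^{-c}\big).$$
*For $g\ge g_c$, the same bound holds if all the $J_n$ are multiplied by a factor in $(0,1]$, with $g_c$ and $\xi$ unchanged.*

*Proof.* For $g=0$ we have $\mathcal N(0)=2+2\#\{n<N:J_n<\tau^{-1/50}\}$, and the bound is clear.

Let $g\ge g_c$ and $y:=\Gamma/100$. Call $[j,k]\subset[1,2N]$ *high* if $j$ is odd, $k$ is even and $V_g(k)-V_g(j)>y$. Select a high interval with the smallest right end. Then select one with the smallest right end among those lying entirely to its right, and so on. We obtain $\kappa$ disjoint intervals, and every high interval contains one of their right ends.

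Delete the pair $\{k-1,k\}$ whenever $k$ is one of these ends or a multiple of $2\lceil e^y\rceil$. Each remaining interval $I$ runs from an odd to an even vertex, has at most $2e^y$ vertices, and contains no high interval. By (2), the absolute row sums of the symmetric matrix $M_I^{-1}$ are at most $e^{2y}=\tau^{1/50}$. Interlacing gives
$$\mathcal N(g)\le2\kappa+2Ne^{-y}.$$
For $0<g<g_c$, we first delete the vertices $1$ and $2N$. We then argue in the same way, with the parities exchanged and $-V_g$ in place of $V_g$. This adds $2$ to the bound.

In both cases, each of the $\kappa$ intervals satisfies
$$|V(k)-V(j)|>y+|u|(k-j-1)/2.\tag{5}$$
If $g\ge g_c$ and the $J_n$ are decreased, high intervals still satisfy (5) with the original $V$. So it remains to count disjoint intervals satisfying (5).

By (3), the expected number with $k-j=1$ is at most $CN\tau^{-c}$. Consider those with $2^i\le k-j<2^{i+1}$, where $2\le2^i\le2N$. Their left ends lie in different cells of a grid of mesh $2^i$. Each of them forces an oscillation of $V$ larger than $y+|u|2^i/4$ on three consecutive cells. Write $2^i=bz$. By (3), their expected number is at most
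$$\frac{CN}{bz}\Big[\exp\Big(-c\,\frac{(1+|\xi|z)^2}{z^{2H}}\Big)+\tau^{-c}\Big].$$
We have $(1+|\xi|z)^2z^{-2H}\ge\frac12(z^{-2H}+|\xi|^{2H})$. Moreover, the sum of $z^{-1}e^{-cz^{-2H}}$ over any geometric sequence of ratio $2$ is bounded by a constant. Summing over $i$ proves the lemma. ∎

### 2.2. Defects created outside the critical window

**Lemma 4.** *There exist $C_0,c_0>0$ with the following property. If $x\ge0$, $0\le g_1<g_2<\infty$ and $|\xi|\ge x$ on $[g_1,g_2]$, then*
$$b\,d(g_1,g_2)^2\le C_0e^{-c_0x^{2H}}+o(1)\qquad(\tau\to\infty),$$
*uniformly in $x$, $g_1$, $g_2$ and $N\ge\Gamma^{3/H}$.*

*Proof.* Suppose first that $g_2\le4g_c$. We have $dg/g=(2\Gamma/b)\,d\xi$, and the integral of $dg/g$ over $[1/\tau,4g_c]$ is $O(\Gamma)$. Hence Lemma 3 gives
$$\frac1\Gamma\int_{[g_1,g_2]\cap[1/\tau,\infty)}\mathbb E[\mathcal N(g)]\frac{dg}g\le C\,\mathbf 1_{\{g_1<g_c\}}+CN\Big(b^{-2}\int_x^\infty e^{-cs^{2H}}ds+\tau^{-c}\Big).$$
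By Theorem 2 and Jensen's inequality, for every $N$,
$$d(g_1,g_2)^2\le C\big(b^{-1}e^{-c_0x^{2H}}+\tau^{-c}+N^{-1/2}\mathbf 1_{\{g_1<g_c\}}\big).\tag{6}$$
This is the claim, since $N^{-1/2}=O(b^{-3/2})$.

Now consider large fields. On $[2g_c,4g_c]$ we have $\xi^{2H}\ge c\Gamma^{2-2H}$. For subintervals of this interval, (6) therefore gives $d\le Ce^{-c\Gamma^\alpha}$ with $\alpha:=\min(1,2-2H)$. By the last part of Lemma 3, this remains true if the $J_n$ are multiplied by $2^{-j}$, $j\ge0$.

The substitution $g\mapsto2^{-j}g$ maps the evolution on $[2^{j+1}g_c,2^{j+2}g_c]$ to the evolution on $[2g_c,4g_c]$ with couplings $2^{-j}J_n$ and with $4^j\tau$ in place of $\tau$. It leaves $\Sigma$ unchanged. Thus, for $2g_c\le g_1<g_2$,
$$d(g_1,g_2)\le C\sum_{j\ge0}e^{-c(\Gamma+j\log4)^\alpha}=o(b^{-1/2}).$$
The general case follows by splitting the interval at $2g_c$. ∎

The upper bound of Theorem 1 follows from (1) and Lemma 4 with $x=0$, $g_1=0$ and $g_2=g_0$.

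## 3. Proof of the lower bound in Theorem 1

### 3.1. Good environments

Let $\varepsilon\in(0,1/100]$ and $x>2$; both will be chosen at the end. Set $\ell:=7\varepsilon/x$, and define $g_-<g_c<g_+$ by $\xi(g_\pm)=\pm x$.

Let $f$ be the even, continuous, piecewise linear function on $[-2,2]$ with $f(0)=0$ and
$$\frac{df}{ds}=-2\cdot\mathbf 1_{(0,1)}+2\cdot\mathbf 1_{(1,2)}-2x\,\mathbf 1_{(1/2,\,1/2+\ell)}\qquad\text{on }(0,2).$$
Its graph has the shape of the letter W, with valleys at $\pm1$ and a peak at $0$. Each inner flank contains a short steep *step*.

We call an even vertex $k_0$ *good* if
$$|V(k_0+k)-V(k_0)-\Gamma f(k/b)|<\varepsilon\Gamma\qquad\text{for all }|k|\le2b .$$

The idea is that each extremum carries a mode of very small energy. For $g>g_c$ the mode of the peak is paired with that of the left valley, and for $g<g_c$ with that of the right valley. These two pairings are incompatible, which produces a defect. The steps keep the pairs isolated up to $g_\pm$. Because they are low, their cost in probability is small compared with the error in Lemma 4.

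### 3.2. Dynamics in good environments

In this subsection, constants and $o(1)$ terms may depend on $\varepsilon$ and $x$. They are uniform in $N$ and over good environments.

**Lemma 5.** *Let $k_0$ be good, with $[k_0-2b,k_0+2b]\subset[1,2N]$. There are unit vectors $\psi_+,\psi_-$ supported in this interval such that*
$$\Sigma(g_\pm)\psi_\pm=\pm\psi_\pm+o(1),\qquad|\langle\psi_-,U(g_-,g_+)\psi_+\rangle|=\tfrac12+o(1).$$

*Proof.* Relabel the vertices so that $k_0=0$, and put $f_\xi(s):=f(s)-\xi s$. For $g\in[g_-,g_+]$ and $|j|,|k|\le2b$,
$$\big|V_g(k)-V_g(j)-\Gamma\big(f_\xi(k/b)-f_\xi(j/b)\big)\big|\le2\varepsilon\Gamma+o(1).\tag{7}$$
In particular, all the weights $a_k$ inside the window are at most $\tau^{3\varepsilon}$ for large $\tau$. In Steps 1 to 3 we take $g\in[g_c,g_+]$ and $W:=[-2b+1,b]$.

*Step 1: an isolated pair of eigenvalues.* The function $f_\xi$ is non-increasing on $[-2,p]$, non-decreasing on $[p,q]$ and non-increasing on $[q,1]$. Here $[p,q]=[-1,0]$ if $\xi\le2$, and $[p,q]$ is the left step if $\xi>2$.

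Delete from $W$ an odd vertex within distance $2$ of $pb$ and an even vertex within distance $2$ of $qb$. The two outer intervals that remain start at odd vertices, and the middle one starts at an even vertex. All three have an even number of vertices. By (2) and (7), their inverses have norm at most $3b\,\tau^{2\varepsilon}e^{o(1)}\le\tau^{3\varepsilon}$. Hence $M_W$ has at most two eigenvalues of modulus less than $\tau^{-3\varepsilon}$.

The spectrum of $M_W$ is simple and symmetric, and does not contain $0$. Let $\lambda=\lambda(g)$ be its smallest positive eigenvalue. The function $f_\xi$ rises by at least $x\ell=7\varepsilon$ on the left step, so some entry of $M_W^{-1}$ has modulus at least $\tau^{4\varepsilon}$. For $\xi=x$, no rise of $f_\xi$ on $[-2,1]$ exceeds $(2+x)\ell\le14\varepsilon$. Consequently
$$\lambda(g)\le\tau^{-4\varepsilon},\qquad\lambda(g_+)\ge\tau^{-17\varepsilon}.\tag{8}$$

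Let $\psi=\psi(g)$ be a real unit eigenvector for $\lambda$, smooth in $g$. Write $\psi=(\phi+\chi)/\sqrt2$, with $\phi$ supported on odd vertices and $\chi$ on even vertices. Then $(\phi-\chi)/\sqrt2$ is an eigenvector for $-\lambda$. The two eigenvectors are orthogonal, so $\phi$ and $\chi$ are real unit vectors. It follows that $\psi'$ is orthogonal to both $\phi$ and $\chi$.

Let $\Pi$ be the projection of $\ell^2(W)$ onto $\{\phi,\chi\}^\perp$, and set
$$Q:=(M_W-\lambda)^{-1}\Pi=\frac1{2\pi i}\oint_{|\mu|=\tau^{-3\varepsilon}/2}(M_W-\mu)^{-1}\frac{d\mu}{\mu-\lambda}.$$
Since $\|M_W'\|\le1$ and $|\lambda'|\le1$, this formula gives $\|Q\|\le C\tau^{3\varepsilon}$ and $\|Q'\|\le C\tau^{6\varepsilon}$. Differentiating the eigenvalue equation gives
$$(M_W-\lambda)\psi'=(\lambda'-M_W')\psi,$$
and hence $\psi'=-QM_W'\psi$. The vector $\zeta:=Q\psi'$ thus satisfies
$$(M_W-\lambda)\zeta=\psi',\qquad\|\psi'\|\le C\tau^{3\varepsilon},\qquad\|\zeta\|\le C\tau^{6\varepsilon},\qquad\|\zeta'\|\le C\tau^{9\varepsilon}.\tag{9}$$

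*Step 2: decay at the ends of $W$.* We use exponential weights, as in Combes and Thomas [6]. Let $w(k):=2\Gamma\operatorname{dist}(k/b,[-1,0])$, and let $I$ be either $[1,b]$ or $[-2b+1,-b]$.

On $I/b$ the slope of $f_\xi$ is at most $-2$. So (2) and (7) give $\|e^wM_I^{-1}e^{-w}\|\le\tau^{3\varepsilon}$. By (8) and a Neumann series,
$$\|e^w(M_I-\lambda)^{-1}e^{-w}\|\le2\tau^{3\varepsilon}.$$
Let $v\in\ell^2(W)$. The vector $(M_I-\lambda)v|_I$ differs from $((M_W-\lambda)v)|_I$ only at the inner end of $I$, by at most $\tau^{3\varepsilon}\|v\|$. At that vertex $w=o(1)$, and $w=0$ outside the two intervals $I$. Therefore
$$\|e^wv\|\le C\tau^{3\varepsilon}\|e^w(M_W-\lambda)v\|+C\tau^{6\varepsilon}\|v\|.$$
Apply this in turn to $\psi$, $\psi'$ and $\zeta$, using (9) and $\|e^wM'_We^{-w}\|\le C$. We obtain
$$\|e^w\psi\|\le C\tau^{6\varepsilon},\qquad\|e^w\psi'\|\le C\tau^{9\varepsilon},\qquad\|e^w\zeta\|\le C\tau^{12\varepsilon}.$$
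Extend these vectors by zero outside $W$. At both ends of $W$ we have $e^{-w}\le C\tau^{-2}$, so
$$\|(M-M_W)\psi\|\le C\tau^{9\varepsilon-2},\qquad\|(M-M_W)\zeta\|\le C\tau^{15\varepsilon-2}.\tag{10}$$

Set $\psi_+:=\psi(g_+)$. The spectral theorem, (8) and (10) give
$$\|(\Sigma(g_+)-1)\psi_+\|\le\frac{2\|(M(g_+)-\lambda(g_+))\psi_+\|}{\lambda(g_+)}\le C\tau^{26\varepsilon-2}=o(1).$$

*Step 3: adiabatic transport.* We use the usual first-order corrector, compare [14]. Let $\vartheta'=2\tau\lambda$ and
$$z:=e^{i\vartheta}\big(\psi+\zeta/(2i\tau)\big).$$
By (9),
$$z'-2i\tau Mz=e^{i\vartheta}\Big[\frac{\zeta'}{2i\tau}-(M-M_W)(2i\tau\psi+\zeta)\Big].$$
By (9) and (10), the right-hand side has norm $O(\tau^{9\varepsilon-1})$. Duhamel's formula shows that, up to a phase,
$$U(g_c,g_+)\psi_+=\psi(g_c)+o(1).\tag{11}$$

*Step 4: reflection.* Steps 1 to 3 use only (2), (7), and the fact that $M'$ is a constant tridiagonal matrix of norm at most $1$. They work equally well for the eigenvalue $-\lambda$.

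The reflection $k\mapsto-k$ preserves parities and the form of (2), and it turns $f_\xi$ into $f_{-\xi}$. We may therefore repeat the argument for $g\in[g_-,g_c]$ on $\hat W:=[-b,2b-1]$. Let $\hat\psi=(\hat\phi+\hat\chi)/\sqrt2$ be the real unit eigenvector of $M_{\hat W}$ for its largest negative eigenvalue, split by parity as before. Set $\psi_-:=\hat\psi(g_-)$. Then $\Sigma(g_-)\psi_-=-\psi_-+o(1)$ and, up to a phase,
$$U(g_c,g_-)\psi_-=\hat\psi(g_c)+o(1).\tag{12}$$

*Step 5: the overlap at $g=g_c$.* Let $\chi_0$ be the unit vector proportional to $(-1)^{k/2}e^{V(k)}$ on the even vertices with $|k|\le b/4$, and zero elsewhere. Let $\phi_1$ and $\phi_2$ be the unit vectors proportional to $(-1)^{(k-1)/2}e^{-V(k)}$ on the odd vertices with $|k+b|\le b/4$ and $|k-b|\le b/4$, respectively.

By the definition of $V$, the image of each of these vectors under $M(g_c)$ vanishes except at two boundary vertices. At distance $1/4$ from each of its three extrema, $f$ differs from the extremal value by $1/2$. So (7) shows that these images have norm at most $C\tau^{6\varepsilon-1/2}$.

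By Step 1, $\|\Pi\chi_0\|+\|\Pi\phi_1\|\le C\tau^{9\varepsilon-1/2}$. In view of the parities, $\chi=\pm\chi_0+o(1)$ and $\phi=\pm\phi_1+o(1)$. In the same way, $\hat\chi=\pm\chi_0+o(1)$ and $\hat\phi=\pm\phi_2+o(1)$.

The vectors $\chi_0,\phi_1,\phi_2$ have disjoint supports. Hence $|\langle\hat\psi(g_c),\psi(g_c)\rangle|=\frac12+o(1)$. Together with (11) and (12), this proves the lemma. ∎

Write $U=U(g_-,g_+)$. By Lemma 5,
$$\big|\langle\psi_-,(U\Sigma(g_+)-\Sigma(g_-)U)\psi_+\rangle\big|=2|\langle\psi_-,U\psi_+\rangle|+o(1)=1+o(1).$$
Now let $k_0$ range over the multiples of $6b$. For large $\tau$, at least $N/(4b)$ of the corresponding windows lie in $[1,2N]$. The vectors $\psi_+$ of the good ones have disjoint supports, so each contributes at least $1/2$ to $\Delta(g_-,g_+)^2$. We conclude that, for large $\tau$,
$$b\,d(g_-,g_+)^2\ge\tfrac18\,\mathbb P[k_0\text{ is good}].\tag{13}$$

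### 3.3. Probability of good environments

**Lemma 6.** *There exist $C_1>0$, independent of $\varepsilon$ and $x$, and $p(\varepsilon)>0$, independent of $x$, such that*
$$\liminf_{\tau\to\infty}\mathbb P[k_0\text{ is good}]\ge p(\varepsilon)\exp\big(-C_1\varepsilon^{2-2H}x^{2H}\big).$$

*Proof.* Let $|\cdot|_H$ be the Cameron–Martin norm of $B_H$. By (4) and the shift inequality for Gaussian measures [17, Theorem 3.1], the lower limit is at least
$$\mathbb P\Big[\sup_{[-2,2]}|\nu B_H-f|<\varepsilon\Big]\ge e^{-|f|_H^2/(2\nu^2)}\;\mathbb P\Big[\sup_{[-2,2]}|\nu B_H|<\varepsilon\Big].$$
The last probability is positive and does not depend on $x$.

By the harmonizable representation of $B_H$, a function on $\mathbb R$ that vanishes at $0$ and has derivative $\varphi$ has squared norm $c_H\int|\hat\varphi(r)|^2|r|^{2H-1}dr$. If $\varphi$ is the indicator of an interval of length $l$, this integral converges because $0<H<1$, and it equals $Cl^{2-2H}$. Extend $f$ by constants outside $[-2,2]$. Then
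$$|f|_H\le C+Cx\ell^{1-H}=C+C(7\varepsilon)^{1-H}x^H,$$
and the lemma follows. ∎

We can now conclude. Choose $\varepsilon$ so small that $C_1\varepsilon^{2-2H}\le c_0/2$, where $c_0$ is the constant of Lemma 4. For large $\tau$ we have $g_+<g_0$, and
$$d(0,g_0)\ge d(g_-,g_+)-d(0,g_-)-d(g_+,g_0).$$
By (13), Lemma 6 and Lemma 4,
$$b^{1/2}d(0,g_0)\ge\big(p(\varepsilon)/8\big)^{1/2}e^{-c_0x^{2H}/4}-2C_0^{1/2}e^{-c_0x^{2H}/2}-o(1),$$
uniformly in $g_0\ge2g_c$ and $N\ge\Gamma^{3/H}$. Fix $x$ so large that the difference of the first two terms is positive. Since $2/N=o(1/b)$, the lower bound of Theorem 1 follows from (1). ∎

## 4. Proof of Theorem 2

In this section the environment is deterministic and $u:=\log g$. Matrix entries refer to a real orthonormal eigenbasis of $M(g)$, with eigenvalues $\lambda_j$. The following lemma bounds the total motion of the spectrum at any energy scale $\eta$, uniformly in the couplings.

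**Lemma 7.** *Let $\eta>0$ and $Z:=\det(\eta+iM(g))$. Then*
$$\partial_u^2\log Z=2\eta^2g^2\sum_{j,k}\frac{(M'_{jk})^2}{(\lambda_j^2+\eta^2)(\lambda_k^2+\eta^2)},\qquad\int_{\mathbb R}\partial_u^2\log Z\,du\le2N .$$

*Proof.* Expanding the tridiagonal determinant shows that $Z$ is the partition function of the matchings of $[1,2N]$, with weight $a_k^2$ for each edge and $\eta$ for each unmatched vertex. It is therefore a polynomial in $g$ of degree $2N$ with non-negative coefficients. Hence $0\le\partial_u\log Z\le2N$, which gives the second assertion.

For the first one, choose real numbers $\beta_k$ with $\beta_k+\beta_{k+1}=1$ for odd $k$ and $\beta_k+\beta_{k+1}=0$ for even $k$. Let $B$ be the operator of multiplication by $(\beta_k)$, and let $D:=\partial_uM=gM'$. Then
$$D=MB+BM,\qquad\partial_uD=DB+BD .$$
In particular, $D_{jk}=(\lambda_j+\lambda_k)B_{jk}$. With $R:=(M-i\eta)^{-1}$ and $R_j:=(\lambda_j-i\eta)^{-1}$,
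$$\begin{aligned}\partial_u^2\log Z&=\operatorname{Tr}(R\,\partial_uD)-\operatorname{Tr}(RDRD)\\&=\sum_{j,k}\big[R_j+R_k-(\lambda_j+\lambda_k)R_jR_k\big]D_{jk}B_{jk}=-2i\eta\sum_{j,k}R_jR_kD_{jk}B_{jk}.\end{aligned}$$
It remains to take real parts, using
$$\operatorname{Im}(R_jR_k)=\frac{\eta(\lambda_j+\lambda_k)}{(\lambda_j^2+\eta^2)(\lambda_k^2+\eta^2)}.\qquad∎$$

*Proof of Theorem 2.* Let $\eta\in[\tau^{-1/12},\tau^{-1/24}]$. Fix a smooth odd non-decreasing function $F_0$ that vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$. Put $F:=F_0(\cdot/\eta)$. For all real $g$, set
$$A(g):=U(g,g_2)\Sigma(g_2)U(g_2,g),\qquad K(g):=\partial_gF(M(g)).$$

*Step 1: reduction to a flux.* Since $A'=2i\tau[M,A]$, the derivative of $\operatorname{Tr}(F(M)A)$ is $\Phi:=\operatorname{Tr}(KA)$. Moreover $A^2=1$ and $\|F(M(g))-\Sigma(g)\|_1\le\mathcal N(g)$. Hence
$$\Delta(g_1,g_2)^2\le4N-2\operatorname{Tr}\big(\Sigma(g_1)A(g_1)\big)\le2\mathcal N(g_1)+2\mathcal N(g_2)+2\Big|\int_{g_1}^{g_2}\Phi(g)\,dg\Big|.\tag{14}$$

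*Step 2: averaging over short times.* The derivative of $F_0$ is smooth and compactly supported. So there is a Schwartz function $\varphi$ with
$$F(M)=\int\varphi(s)\,\frac{e^{isM/\eta}-1}{is}\,ds .$$
Duhamel's formula then gives $\|K\|\le C/\eta$ and $\|K'\|\le C/\eta^2$. It also gives
$$\|U(g+r,g)-e^{2i\tau rM(g)}\|\le\tau r^2 .$$
Consequently, for $0\le r\le\tau^{-2/3}$,
$$\Phi(g+r)=\operatorname{Tr}\big(e^{-2i\tau rM(g)}K(g)e^{2i\tau rM(g)}A(g)\big)+O(N\tau^{-1/4}).$$
Replacing $\Phi(g)$ by $\Phi(g+r)$ changes the integral in (14) by at most $CNr/\eta$. Averaging over $r$, we obtain
$$\Big|\int_{g_1}^{g_2}\Phi\,dg\Big|\le\int_{g_1}^{g_2}\|\bar K\|_1\,dg+CN\tau^{-1/4},\qquad\bar K:=\tau^{2/3}\int_0^{\tau^{-2/3}}e^{-2i\tau rM}Ke^{2i\tau rM}dr .\tag{15}$$

*Step 3: the trace norm of $\bar K$.* We have
$$K_{jk}=\frac{F(\lambda_j)-F(\lambda_k)}{\lambda_j-\lambda_k}M'_{jk},$$
where the quotient is read as a derivative if $\lambda_j=\lambda_k$. Thus
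$$|\bar K_{jk}|\le\frac C\eta\,|M'_{jk}|\,\min\Big(1,\frac{\tau^{-1/3}}{|\lambda_j-\lambda_k|}\Big).$$
Let $P$ be the spectral projection of $M$ onto $\{\eta/4\le|\lambda|\le2\eta\}$. If $\lambda_j$ or $\lambda_k$ lies outside this set, then $K_{jk}=0$ unless $|\lambda_j-\lambda_k|\ge\eta/4$. Therefore
$$\|\bar K-P\bar KP\|_1\le\sqrt{2N}\,\|\bar K-P\bar KP\|_2\le CN\tau^{-1/3}\eta^{-2}\le CN\tau^{-1/6}.$$
For the remaining block, the first part of Lemma 7 gives
$$g\,\|P\bar KP\|_1\le C(\operatorname{Tr}P)^{1/2}\,\frac g\eta\,\|PM'P\|_2\le C(\operatorname{Tr}P)^{1/2}\big(\partial_u^2\log Z\big)^{1/2}.$$
Let $\mathcal I:=[g_1,g_2]\cap[1/\tau,\infty)$. On $\mathcal I$ we write $dg=g\,du$, and apply the Cauchy–Schwarz inequality and the second part of Lemma 7. For $g<1/\tau$ we simply use $\|\bar K\|_1\le CN/\eta$. This yields
$$\int_{g_1}^{g_2}\|\bar K\|_1\,dg\le C\Big(N\int_{\mathcal I}\operatorname{Tr}P\,\frac{dg}g\Big)^{1/2}+CN\tau^{-1/6}.\tag{16}$$

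*Step 4: averaging over the energy scale.* Take $\log\eta$ uniformly distributed on $[-\Gamma/12,-\Gamma/24]$. A given eigenvalue is counted in $\operatorname{Tr}P$ for a set of values of $\log\eta$ of length at most $\log8$. For large $\tau$, it is never counted unless its modulus is less than $\tau^{-1/50}$. The average of $\operatorname{Tr}P$ is therefore at most $C\mathcal N(g)/\Gamma$.

The left-hand side of (14) does not depend on $\eta$. Combining (14), (15) and (16), averaging over $\eta$ and applying Jensen's inequality proves the theorem. ∎
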